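\documentclass{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}[1]{\par\vspace{1ex}\noindent{\it Proof of Claim #1:}\hspace{0.5em}}{\hfill$\lozenge$\par\vspace{1ex}}

\newcommand{\free}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\from}{\colon\thinspace}

\begin{document}
\title[Groups QI to free-by-cyclic groups]{Groups quasiisometric to free-by-cyclic groups of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
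We determine which hierarchically hyperbolic free-by-cyclic groups of linear growth have only virtually free-by-cyclic groups in their quasiisometry class. We also show that Gersten's free-by-cyclic group is quasiisometric to a group that is not residually finite.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{free-by-cyclic group} is a semidirect product of a finitely generated free group with $\Z$. Call a quasiisometry class of finitely generated groups \emph{pure} if all of its members are virtually free-by-cyclic. Graph manifolds with nonempty boundary give pure classes: up to finite kernels, this follows from the rigidity theorem of Kapovich and Leeb \cite{KL97} and the fibering theorem of Wang and Yu \cite{WY97}.

Problem 3.2 of \cite{AIM} asks whether the class of every free-by-cyclic group is pure. Nguyen \cite{Ngu26}, working with the admissible groups of Croke and Kleiner \cite{CK02}, recently showed that the answer is no. This leaves two problems: to decide which free-by-cyclic groups have a pure class, and to find out how much of their algebra can be lost when the class is not pure.

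We solve the first problem for all hierarchically hyperbolic free-by-cyclic groups whose monodromy grows linearly. These are the linearly growing groups called \emph{unbranched} by Bongiovanni, Ghosh, G\"ultepe, and Hagen. They virtually have admissible splittings with vertex groups of the form $\free\times\Z$ \cite{BGGH,MP}, and we treat every group with such a splitting. The edge groups at a vertex give a pattern of lines in the free factor, which is \emph{basic} if it comes from part of a basis. Delete the vertices whose patterns are basic, together with their edges, and repeat. The quasiisometry class is pure exactly when this process deletes everything. See Theorem~\ref{main}. One direction extends the theorem of Wang and Yu beyond 3--manifolds, and the other contains Nguyen's theorem. We also show that the class contains at least one free-by-cyclic group exactly when the virtual cohomological dimension is two. See Theorem~\ref{some}.

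For instance, let $w$ be an element of a nonabelian free group $F$ that is not a proper power, and extend the identity of $F$ to $F*\gen{s}$. The mapping torus of $s\mapsto wsw^{-1}$ always has a pure class. The mapping torus of $s\mapsto sw$ has a pure class if and only if $w$ is primitive.

As for the second problem, even residual finiteness can be lost. Gersten's group \cite{Ger94}, which has linear growth but is not unbranched, is quasiisometric to a group that is not residually finite, and so is not linear. See Theorem~\ref{gersten}. We know of no earlier example of this kind.

The guiding idea comes from Cashen's work \cite{Cas25} on right-angled Coxeter groups quasiisometric to tree RAAGs. He uses the fact that quasiisometries detect basic plane patterns in $\free\times\Z$, and then uses the basis to build a finite index subgroup of a prescribed kind. In his setting every pattern is basic. In ours a vertex may carry an arbitrary pattern that becomes basic only after some neighbors are deleted. The main work is to make homomorphisms to $\Q$ agree across such vertices in a finite cover. We cannot prescribe their values on the lines, so we match the distributions of these values instead, using convolution on the multiplicative group $\Q^\times$.

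\section{Preliminaries}

\subsection{Terminology}
Quasiisometries are between finitely generated groups. The symbol $\free$ stands for a nonabelian free group of finite rank. An edge of a graph has two orientations, $\eps$ and $\bar\eps$, and an oriented edge is \emph{at} $v$ if it starts at $v$. A loop thus gives two oriented edges at its vertex. A statement holds for \emph{sufficiently divisible} $N$ if it holds for all multiples of some positive integer. A group \emph{algebraically fibers} if it maps onto $\Z$ with finitely generated kernel.

A \emph{virtual character} of a group $A$ is a homomorphism $\psi$ from a finite index subgroup of $A$ to $\Q$. We evaluate it on all of $A$ by $\psi(a):=\psi(a^k)/k$. If $K$ is a finite index normal subgroup of $A$ in the domain of $\psi$, then $\psi(gag^{-1})$ depends on $g$ only through its image in $A/K$. Taking this image to be uniformly distributed, we may speak of the distribution of $\psi(gag^{-1})$ for \emph{random} $g\in A$. It does not depend on $K$. Its mean $\bar\psi(a)$ is a homomorphism $A\to\Q$, since $[A:K]\bar\psi$ is the composition of $\psi$ with the transfer.

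\subsection{Line patterns}\label{patterns}
Nontrivial elements $w_1,\dots,w_r$ of a finite rank free group $F$ are \emph{independent} if none is a proper power and none is conjugate to another or to the inverse of another. They generate a \emph{line pattern}, the set of axes of their conjugates in a Cayley tree. A finite index subgroup $F'$ inherits the pattern. Independent generators in $F'$ are obtained by taking a generator of the stabilizer of one line from each $F'$--orbit.

The pattern is \emph{basic} if the $w_i$ have conjugates that form part of a basis of $F$. The empty pattern is basic. A pattern is basic if and only if identifying the two ends of each line turns $\partial F$ into a totally disconnected space. So being basic is unaffected by passing to finite index subgroups and by quasiisometries that preserve patterns. A quasiisometry $F\times\Z\to F'\times\Z$, with $F$ and $F'$ nonabelian, induces a quasiisometry $F\to F'$. If the former matches the planes lying over two line patterns, then the latter matches the line patterns. For these facts see \cite[Section~2.5]{Cas25} and \cite{CM11}.

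Generators of a basic pattern are linearly independent in homology. A theorem of Wilton gives a virtual converse.

\begin{lemma}\label{relation}
If a line pattern in $F$ is not basic, there is a finite index subgroup $F'\leq F$ such that, for every finite index subgroup $F''\leq F'$, the independent generators of the pattern in $F''$ are linearly dependent in $H_1(F'';\Q)$.
\end{lemma}
\begin{proof}
Take a maximal free product decomposition of $F$ in which each $w_i$ is conjugate into a factor. Since the pattern is not basic, some factor is noncyclic and does not split freely relative to the lines it contains. For such a pair, \cite[Theorem~F]{Wil18} gives a compact surface $S$ with boundary and an injection of $\pi_1S$ into the factor that takes the boundary components of the universal cover of $S$ to distinct lines of the pattern. We may assume $S$ is connected and orientable. It is not an annulus, because distinct lines have trivially intersecting stabilizers. So its boundary curves are independent in $\pi_1S$.

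By Marshall Hall's theorem, $\pi_1S$ is a free factor of a finite index subgroup $F'\leq F$. The boundary curves remain independent in $F'$, so they are among the independent generators of the pattern there. Their sum is zero in $H_1(F';\Q)$. The transfer to $H_1(F'';\Q)$ takes each of them to the sum of its elevations, so it takes this relation to a nontrivial relation.
\end{proof}

\subsection{Quotients by large powers}
\begin{theorem}\label{powers}
Let $w_1,\dots,w_r$ be independent in $F$ and let $s\leq r$. Let $R$ be the normal closure of $w_1^{k_1},\dots,w_s^{k_s}$, and let $Q:=F/R$. If the $k_i$ are large enough, then:
\begin{enumerate}[(a)]
\item In $Q$, the element $w_i$ has order $k_i$ for $i\leq s$ and infinite order for $i>s$.
\item $R/[F,R]$ is free abelian on $w_1^{k_1},\dots,w_s^{k_s}$.
\item Central extensions of $Q$ by finite cyclic groups are residually finite.
\item Every infinite cyclic subgroup of $Q$ is a retract of a finite index subgroup.
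\end{enumerate}
\end{theorem}
This collects known results. For cyclically reduced $w_i$, overlaps between distinct lines have bounded length, so the presentation is $C'(1/6)$. Then (a) follows from Greendlinger's Lemma \cite[Chapter~V]{LS77}, and (b) from the description of the relation module as $\bigoplus_{i\le s}\Z[Q/\gen{w_i}]$ \cite{Hue79}. The group $Q$ is hyperbolic and virtually compact special \cite{Wis04,Ago13}, which gives residual finiteness and (d) \cite{Min21}. It is also good in the sense of Serre \cite{MZ16}. Hence each class in $H^2(Q;\Z/m)$ vanishes on a finite index subgroup, which gives (c).

\subsection{Block structures}
\begin{definition}\label{block}
A \emph{block structure} on a group $G$ is a cocompact action without inversions on a tree $T$, with at least one edge, such that:
\begin{enumerate}
\item Vertex stabilizers $G_v$ are virtually $\free\times\Z$, and edge stabilizers $G_e$ are virtually $\Z^2$.
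\item Distinct edges at a vertex have incommensurable stabilizers.
\item If $u$ and $v$ are adjacent, then $Z_u\cap Z_v=1$. Here $Z_v$ is the center of a finite index normal subgroup $\free\times\Z$ of $G_v$, chosen equivariantly.
\end{enumerate}
\end{definition}
These are the extended admissible splittings of \cite{MN} whose vertex groups are virtually $\free\times\Z$. A hierarchically hyperbolic free-by-cyclic group of linear growth has a finite index subgroup with a block structure \cite{BGGH,MP}.

By (2), an element of $G_v$ that centralizes a finite index subgroup of $G_e$ fixes $e$. This has two consequences. First, if $e$ joins $v$ to $u$, then $Z_v$ and $Z_u$ are normal subgroups of $G_e$, so they generate $Z_v\times Z_u$. Second, if $L=F\times\gen{z}$ has finite index in $G_v$, then $L\cap G_e=\gen{w_e}\times\gen{z}$ for each edge $e$ at $v$, and representatives of the $L$--orbits of these edges give independent elements $w_e\in F$.

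For a $G$--invariant set $U$ of vertices, let $\mathcal P(v,U)$ be the line pattern in $F$ given by the edges from $v$ to $U$. Whether it is basic does not depend on $L$.

\begin{definition}
Let $U_0$ be the vertex set of $T$, and let
\[U_{i+1}:=\{v\in U_i\mid \mathcal P(v,U_i)\text{ is not basic}\}.\]
The vertices of $U_i-U_{i+1}$ have \emph{depth} $i$. The \emph{core} is $\bigcap_iU_i$.
\end{definition}
The sequence stabilizes, by cocompactness. So if $U$ is the core, then $\mathcal P(v,U)$ is not basic for any $v\in U$. Finite index subgroups have the same core.

\begin{theorem}[{Margolis and Nguyen \cite[Sections~1.2 and 1.3]{MN}}]\label{MN}
Suppose $G$ has a block structure with tree $T$, and $H$ is quasiisometric to $G$. Then a finite index subgroup of $H$ has a block structure with some tree $T'$. The quasiisometry induces an isomorphism $T\to T'$, and takes each vertex or edge space to within finite Hausdorff distance of the corresponding one.
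\end{theorem}
Their conclusion is that the vertex groups for $H$ are extensions of $\Z$ by groups quasiisometric to $\free$. Such groups are virtually $\free\times\Z$. By Section~\ref{patterns} and induction on $i$, the isomorphism $T\to T'$ respects the sets $U_i$. Thus \emph{having empty core is a quasiisometry invariant}.

\subsection{Finite covers}\label{covers}
We need covers with prescribed behavior on the edge groups, as in Hempel's work on 3--manifolds \cite{Hem87} and Wise's omnipotence theorem \cite{Wis00}. For an edge $e$ joining $v$ to $u$, let $A_e^N:=Z_v^N\times Z_u^N$, where $Z_v^N$ is the index $N$ subgroup of $Z_v$. It is a finite index normal subgroup of $G_e$.

\begin{lemma}\label{filling}
Let $L\leq G_v$ have finite index. For sufficiently divisible $N$ there is a finite index normal subgroup $K$ of $G_v$ with $K\leq L$ and $K\cap G_e=A_e^N$ for every edge $e$ at $v$.
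\end{lemma}
\begin{proof}
Shrink $L$ to a normal subgroup $F\times\gen{z}$. Let $e_1,\dots,e_r$ represent the $L$--orbits of edges at $v$, with $L\cap G_{e_i}=\gen{w_i}\times\gen{z}$. For sufficiently divisible $N$ we have
\[Z_v^N=\gen{z^m}\quad\text{and}\quad A_{e_i}^N=\gen{z^m,\,w_i^{k_i}z^{l_i}},\]
where $m>0$ and the $k_i$ are positive and proportional to $N$. Let $R$ be the normal closure of the $w_i^{k_i}$ in $F$. By Theorem~\ref{powers}(b) there is a homomorphism $\chi\from R\to\Z$, invariant under conjugation by $F$, with $\chi(w_i^{k_i})=l_i$. Then
\[\tilde R:=\{gz^{\chi(g)+jm}\mid g\in R,\ j\in\Z\}\]
is normal in $L$, and $\tilde R\cap G_{e_i}=A_{e_i}^N$ by Theorem~\ref{powers}(a).

The group $L/\tilde R$ is a central extension of $F/R$ by $\Z/m$, so it is residually finite. Choose a finite quotient of it into which the finite groups $(L\cap G_{e_i})/A_{e_i}^N$ inject, and let $K_0\leq L$ be the kernel. Since $K_0$ is normal in $L$, we have $K_0\cap G_e=A_e^N$ for every $e$ at $v$. The same then holds for every $G_v$--conjugate of $K_0$. Let $K$ be the intersection of these conjugates.
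\end{proof}

Realize $G$ by a graph of spaces over $G\backslash T$ and fix $N$. Suppose each vertex space is given a finite cover, possibly disconnected, whose components correspond to subgroups as in Lemma~\ref{filling}. Every elevation of an edge space is then the regular cover corresponding to $A_e^N$. Therefore any bijections between the elevations at the two ends of each edge can be used to glue the vertex covers into a finite cover of the whole space. Such bijections exist if the vertex covers all have the same degree.

\begin{definition}\label{standard}
Let $\Gamma$ be a finite connected graph with at least one edge. For each vertex $v$ take a group $G_v=F_v\times\gen{t_v}\cong\free\times\Z$. For the oriented edges $\eps$ at $v$ take independent elements $w_\eps\in F_v$ and integers $b_\eps$, and put $s_\eps:=w_\eps t_v^{b_\eps}$. For $\eps$ from $v$ to $u$, identify $\gen{t_v,s_\eps}$ with $\gen{t_u,s_{\bar\eps}}$ by
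\[t_v\leftrightarrow s_{\bar\eps},\qquad s_\eps\leftrightarrow t_u.\]
The fundamental group $G(b)$ of this graph of groups is a \emph{standard group}. Its Bass-Serre tree gives it a block structure.
\end{definition}

\begin{lemma}\label{virtuallystandard}
Suppose $G$ has a block structure. For one vertex $v$ in each orbit, let $L_v\leq G_v$ have finite index. There is a finite index subgroup $G'\leq G$ whose action on $T$ is that of a standard group, such that $G'_{gv}\leq gL_vg^{-1}$ for all $g\in G$.
\end{lemma}
\begin{proof}
We may assume $L_v\cong\free\times\Z$. Apply Lemma~\ref{filling} with a common $N$ to get subgroups $K_v$. Take enough copies of the corresponding covers to make the degrees equal, glue them, and let $G'$ be the fundamental group of a component.

Each $K_v$ has the form $\free\times\Z$. Its center contains the normal cyclic subgroup $Z_v^N$ with finite index, and lies in $K_v\cap G_e=Z_v^N\times Z_u^N$, so it equals $Z_v^N$. Thus each edge group of $G'$ is the product of the centers of the two adjacent vertex groups. Choosing generators for the centers gives the description in Definition~\ref{standard}.
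\end{proof}

\subsection{Regluing}
For graph manifolds the next lemma is due to Kapovich and Leeb \cite{KL98}. Quasimorphisms are used in a similar way for admissible groups in \cite{HRSS}. We include a proof of the version we need.

\begin{lemma}\label{reglue}
With $\Gamma$, the $F_v$, and the $w_\eps$ fixed, all the groups $G(b)$ are quasiisometric.
\end{lemma}
\begin{proof}
Put $\iota_\eps(i,j):=t_v^is_\eps^j$. The group $G(b)$ acts geometrically on a tree of spaces $X$ whose vertex spaces are copies of Cayley graphs of the $G_v$. For each point $x$ of a copy of $G_v$ and each $\eps$ at $v$, a connecting edge joins $x$ to a point $x\cdot\eps$ in an adjacent vertex space, and
\[(x\,\iota_\eps(i,j))\cdot\eps=(x\cdot\eps)\,\iota_{\bar\eps}(j,i).\]
Define $\iota'_\eps$ and $X'$ in the same way for $G(b')$.

For large $k$, the homogenized counting quasimorphism \cite{Bro81} of a cyclic reduction of $w_\eps^k$ is nonzero on $w_\eps$ and zero on the other words at $v$. So some homogeneous quasimorphism of $F_v$ takes the value $b'_\eps-b_\eps$ on every $w_\eps$. Let $q_v$ be its integer part, and define $f_v(gt_v^i):=gt_v^{i+q_v(g)}$ for $g\in F_v$. This is a bi-Lipschitz bijection of $G_v$ that fixes $1$ and preserves each left coset of each $\gen{w_\eps,t_v}$. There is a constant $D$ such that
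\begin{equation}\label{defect}
d\bigl(f_v(x\,\iota_\eps(i,j)),\ f_v(x)\,\iota'_\eps(i,j)\bigr)\leq D\quad\text{for all $x\in G_v$ and $i,j\in\Z$.}
\end{equation}

Define $f\from X\to X'$ to be $f_v$ on one vertex space, and proceed outward. For each coset of an edge group that leads from a space where $f$ is defined to a new copy of some $G_u$, choose a point $x$ in that coset and set
\[f((x\cdot\eps)g):=(f(x)\cdot\eps)f_u(g)\quad\text{for }g\in G_u.\]
The result is a bijection that is uniformly bi-Lipschitz between corresponding vertex spaces. By \eqref{defect}, applied at both ends, the endpoints of the connecting edge at $x\,\iota_\eps(i,j)$ go to within $D$ of those of the connecting edge at $f(x)\,\iota'_\eps(i,j)$, with distances measured in the vertex spaces. So $f$ and $f^{-1}$ are Lipschitz.
\end{proof}

\section{Pure quasiisometry classes}

\begin{theorem}\label{main}
Let $G$ be a group with a block structure, and let $\Gamma$, $F_v$, and $w_\eps$ describe a standard finite index subgroup. The following are equivalent:
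\begin{enumerate}
\item Every group quasiisometric to $G$ is virtually free-by-cyclic.\label{i:pure}
\item Every group quasiisometric to $G$ virtually algebraically fibers.\label{i:fiber}
\item The core is empty.\label{i:core}
\item The vertices of $\Gamma$ can be ordered $v_1,\dots,v_n$ so that, for each $i$, the words $w_\eps$ of the oriented edges from $v_i$ to $\{v_1,\dots,v_i\}$ are, up to conjugacy, part of a basis of $F_{v_i}$.\label{i:order}
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly \eqref{i:pure}$\implies$\eqref{i:fiber}. If the core is empty, listing the vertices by nonincreasing depth gives \eqref{i:order}. Conversely, suppose \eqref{i:order} holds and the core $U$ is not empty. If $v\in U$ lies over the last $v_i$ in the image of $U$, then $\mathcal P(v,U)$ is basic, a contradiction. Thus \eqref{i:core}$\iff$\eqref{i:order}.

To prove \eqref{i:fiber}$\implies$\eqref{i:core}, suppose the core $U$ is not empty. We use a maximum principle like the one behind the non-fibering criteria for closed graph manifolds \cite{LW97,Neu97}. Apply Lemma~\ref{relation} to the patterns $\mathcal P(v,U)$, and then Lemma~\ref{virtuallystandard}. We get a standard finite index subgroup with the following property, where $U$ now also denotes its image in the quotient graph. For each $v\in U$ there are integers $n_\eps$, not all zero, indexed by the oriented edges from $v$ to $U$, with
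\[\sum n_\eps[w_\eps]=0\quad\text{in }H_1(F_v;\Q).\]
Put $b_\eps:=2\operatorname{sign}(n_\eps)$ for these edges and $b_\eps:=0$ for all others. By Lemma~\ref{reglue}, $H:=G(b)$ is quasiisometric to $G$. Let $T_H$ be its tree. At each vertex $v$ of $T_H$, let $t_v$ be the appropriate conjugate of the given central generator.

Let $K\leq H$ have finite index, and let $\phi\from K\to\Z$ be onto, with kernel $J$. The function $v\mapsto|\phi(t_v)|$ is $K$--invariant, so it attains a maximum $M$ among the vertices over $U$, say at $v$. Let $\bar\phi\from H_v\to\Q$ be the mean of the restriction of $\phi$ to $H_v$. Then $\bar\phi(t_v)=\phi(t_v)$. If $\eps$ leads to $U$, every $H_v$--conjugate of $s_\eps$ is $t_u$ for some $u$ over $U$, so $|\bar\phi(s_\eps)|\leq M$. Hence
\[2M\sum|n_\eps|=\Bigl|\bar\phi(t_v)\sum n_\eps b_\eps\Bigr|=\Bigl|\sum n_\eps\bar\phi(s_\eps)\Bigr|\leq M\sum|n_\eps|,\]
and $M=0$. It follows that $J$ contains $K_e\cong\Z^2$ for an edge $e$ with both ends over $U$. In particular, $J$ is not free, and $J\backslash T_H$ is infinite.

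The action of $K$ on $T_H$ is minimal, since it is cocompact and $T_H$ has no leaves. If the normal subgroup $J$ fixed a vertex, it would fix the whole tree, contrary to Definition~\ref{block}(2). So if $J$ were finitely generated, it would act cocompactly on a unique minimal subtree. That subtree would be $K$--invariant, hence equal to $T_H$, a contradiction. Thus $H$ does not virtually algebraically fiber.

We are left with \eqref{i:core}$\implies$\eqref{i:pure}. By Theorem~\ref{MN} and Lemma~\ref{virtuallystandard}, a group quasiisometric to $G$ is virtually a standard group with empty core. So it is enough to show that a standard group $G$ satisfying \eqref{i:order} is virtually free-by-cyclic.

Let $v$ be a vertex of $\Gamma$, let $\psi$ be a virtual character of $G_v$, and let $\eps$ be an oriented edge at $v$. Define $\lambda_\eps(\psi)$ to be the distribution of
\[\bigl(\psi(t_v),\ \psi(gs_\eps g^{-1})\bigr)\in\Q^2\]
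for random $g\in G_v$. A \emph{mixture} at $v$ is a finite formal sum $\Sigma_v=\sum c_i[\psi_i]$ of virtual characters of $G_v$, with positive rational coefficients. Put $\lambda_\eps(\Sigma_v):=\sum c_i\lambda_\eps(\psi_i)$. An edge $\eps$ from $v$ to $u$ is \emph{balanced} by $\Sigma_v$ and $\Sigma_u$ if
\[\lambda_\eps(\Sigma_v)(x,y)=\lambda_{\bar\eps}(\Sigma_u)(y,x)\quad\text{for all }(x,y)\neq(0,0).\]

We state three claims, deduce the theorem, and then prove them. The second and third hold for every standard group.

\begin{claim}\label{c:balance}
If \eqref{i:order} holds, there are mixtures balancing every edge such that each $\Sigma_v$ contains a virtual character that is nonzero on $t_v$.
\end{claim}

\begin{claim}\label{c:glue}
If such mixtures exist, there are a finite index subgroup $K\leq G$ and a surjection $\phi\from K\to\Z$ with $\phi(t_v)\neq0$ for every vertex $v$ of $T$.
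\end{claim}

\begin{claim}\label{c:kernel}
The kernel $J$ of such a $\phi$ acts cocompactly on $T$. The projection $G_v\to F_v$ maps $J_v$ isomorphically to a finite index subgroup, and maps the groups $J_e$, for $e$ at $v$, onto the stabilizers in that subgroup of the corresponding lines.
\end{claim}

By the claims, $J$ is the fundamental group of a compact space made of finite graphs joined by annuli. Among the vertices of $J\backslash T$ that meet an annulus, take one of least depth. The attaching curves there are some of the independent generators of a basic pattern. After a homotopy equivalence, the vertex graph is a rose and the attaching curves are distinct petals. Each annulus at this vertex then collapses, through one such petal, onto the union of an arc and its other boundary circle. The other vertex graphs are unchanged. Repeating this removes every annulus and leaves a finite graph. So $J$ is free of finite rank, and $K$ is free-by-cyclic.

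\begin{claimproof}{\ref{c:balance}}
Let $\mathcal R$ be the set of finitely supported measures on $\Q^\times$ with nonnegative rational values. Under addition and convolution it is a commutative semiring with unit $\delta_1$, in which products of nonzero elements are nonzero. It acts on mixtures by $\delta_r[\psi]:=[r\psi]$, and on measures on $\Q^2$ by dilation. Let $\mu_\eps(\Sigma_v)\in\mathcal R$ be given by
\[\mu_\eps(\Sigma_v)(y):=\sum_x\lambda_\eps(\Sigma_v)(x,y)\quad\text{for }y\neq0.\]
Both $\lambda_\eps$ and $\mu_\eps$ are $\mathcal R$--linear.

Fix $\eps$ at $v$. In $G_v$, kill $t_v$ and large powers of the words $w_\eta$ of all other oriented edges $\eta$ at $v$. By Theorem~\ref{powers}(a) and (d), the quotient has a virtual character that is nonzero on $w_\eps$. Let $\theta_\eps$ be its pullback to $G_v$. Then
\begin{equation}\label{theta}
\theta_\eps(t_v)=0,\qquad \nu_\eps:=\mu_\eps([\theta_\eps])\neq0,\qquad \lambda_\eta(\theta_\eps)=\delta_{(0,0)}\text{ for }\eta\neq\eps.
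\end{equation}

Suppose we have mixtures at $v_1,\dots,v_{i-1}$ that balance all edges among these vertices, each containing a virtual character that is nonzero on the center. We add $u:=v_i$. Let $\eps_1,\dots,\eps_r$ be the oriented edges from earlier vertices to $u$, where $r=0$ is allowed. Let $\mu_j$ be the value of $\mu_{\eps_j}$ on the mixture at the start of $\eps_j$, and put
\[\nu:=\prod_j\nu_{\eps_j},\qquad \rho:=\Bigl(\delta_1+\sum_j\mu_j\Bigr)\nu.\]
Both are nonzero. Multiply every earlier mixture by $\nu$. Then, for each $j$, add
\[\Bigl(\delta_1+\sum_{l\neq j}\mu_l\Bigr)\Bigl(\prod_{l\neq j}\nu_{\eps_l}\Bigr)[\theta_{\eps_j}]\]
to the mixture at the start of $\eps_j$. By \eqref{theta}, this term changes the measures on edges other than $\eps_j$ only at $(0,0)$. So the earlier edges remain balanced, and each earlier mixture still contains a virtual character that is nonzero on the center. Let $\lambda_j$ be the new measure on $\eps_j$. By construction,
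\begin{equation}\label{marginal}
\sum_x\lambda_j(x,y)=\rho(y)\quad\text{for all $j$ and all $y\neq0$.}
\end{equation}

By \eqref{i:order}, the elements $t_u$, the $s_{\bar\eps_j}$, and the $s_\eta$ for oriented loops $\eta$ at $u$ are linearly independent in $H_1(G_u;\Q)$. So for $y\in\Q$ and $\mathbf x=(x_1,\dots,x_r)\in\Q^r$ we can choose a homomorphism $\chi_{y,\mathbf x}\from G_u\to\Q$ that sends $t_u$ and all these $s_\eta$ to $y$, and sends $s_{\bar\eps_j}$ to $x_j$. With $\mathbf e_j$ the standard basis of $\Q^r$, define
\[\Sigma_u:=\sum_{\rho(y)>0}\ \sum_{\mathbf x}\rho(y)\prod_j\frac{\lambda_j(x_j,y)}{\rho(y)}\,[\chi_{y,\mathbf x}]\ +\ \sum_j\sum_{x\neq0}\lambda_j(x,0)\,[\chi_{0,x\mathbf e_j}].\]
By \eqref{marginal}, the first sum gives $\lambda_{\bar\eps_j}(\Sigma_u)(y,x)=\lambda_j(x,y)$ for $y\neq0$. The second gives the same equation for $y=0$ and $x\neq0$. So every $\eps_j$ is balanced. All oriented loops at $u$ get the same measure, which is supported on the diagonal, so they are balanced too. Since $\rho\neq0$, some character in $\Sigma_u$ is nonzero on $t_u$. This completes the induction.
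\end{claimproof}

\begin{claimproof}{\ref{c:glue}}
Add multiples of the zero character so that all the mixtures $\Sigma_v=\sum_ic_{v,i}[\psi_{v,i}]$ have the same total mass. The balance equations now hold at $(0,0)$ as well. Apply Lemma~\ref{filling}, with $Z_v=\gen{t_v}$ and a common $N$, to get subgroups $K_{v,i}$ in the domains of the $\psi_{v,i}$. Choose $D>0$ so that each $Dc_{v,i}/[G_v:K_{v,i}]$ is an integer. Take that many copies of the cover of the vertex space corresponding to $K_{v,i}$, each carrying the cohomology class $\psi_{v,i}$.

The elevations of $\eps$ to one copy correspond to the double cosets $K_{v,i}\,g\gen{t_v,s_\eps}$, each of which consists of $N^2$ cosets of $K_{v,i}$. Label such an elevation by $(\psi_{v,i}(t_v),\psi_{v,i}(gs_\eps g^{-1}))$. Over all copies, the number of elevations of $\eps$ labelled $(x,y)$ is
\[D\,\lambda_\eps(\Sigma_v)(x,y)/N^2.\]
By balance, this is also the number of elevations of $\bar\eps$ labelled $(y,x)$. Match these, and glue as in Section~\ref{covers}. The edge identification exchanges the two coordinates, so the classes on the two sides of each glued torus restrict to the same class on it. By the Mayer-Vietoris sequence, they are the restrictions of a single rational class on the finite cover.

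Restricting to components, we obtain for each vertex of $\Gamma$ a virtual character of $G$ that is nonzero on $t_v$ for some vertex $v$ of $T$ above it. Let $K$ be a finite index normal subgroup in all of their domains. Conjugating by $G$ shows that, for every vertex $v$ of $T$, evaluation on $t_v$ is a nonzero linear form on $\operatorname{Hom}(K,\Q)$. This form depends only on the $K$--orbit of $v$, so there are finitely many such forms. Choose $\phi$ outside their kernels, and scale it to have image $\Z$.
\end{claimproof}

\begin{claimproof}{\ref{c:kernel}}
The $J$--orbits in the $K$--orbit of an edge $e$ correspond to the elements of $\Z/\phi(K_e)$, which is finite. Since $\phi(t_v)\neq0$, the group $J_v$ meets $\gen{t_v}$ trivially, and $J_v\gen{t_v}$ has finite index in $G_v$. Finally, $G_e$ is the full preimage in $G_v$ of the stabilizer of its line, and $J_e=J_v\cap G_e$.
\end{claimproof}
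\end{proof}

\begin{example}
Let $F$ be a nonabelian free group and let $w\in F$ be nontrivial and not a proper power. Consider two automorphisms of $F*\gen{s}$ that are the identity on $F$.

The mapping torus of $s\mapsto wsw^{-1}$ is the standard group
\[(F\times\gen{t})*_{\gen{w,t}}(\gen{w,s}\times\gen{w^{-1}t}).\]
With the vertices in this order, \eqref{i:order} holds, since $w$ belongs to a basis of $\gen{w,s}$. So the class is pure for every $w$. The patterns of a graph manifold are basic or come from the full boundary of a surface. Whenever $w$ gives neither kind, as for $w=[x,y]$ in $F=\gen{x,y,z}$, this class contains no graph manifold group.

The mapping torus of $s\mapsto sw$ is the case $k=1$ of
\[H_k:=\gen{F\times\gen{t},\,s\mid s^{-1}ts=wt^k}.\]
This is a standard group with one vertex and one loop. Its free factor is $F*\gen{c}$, where $c=sts^{-1}$, and $(s_\eps,s_{\bar\eps})=(wt^k,c)$. The pair $\{w,c\}$ is basic exactly when $w$ is primitive in $F$, so that is exactly when the class is pure. For $w=[x,y]$, the proof above shows that $H_2$ is quasiisometric to the free-by-cyclic group $H_1$ and is not virtually free-by-cyclic. This recovers the theorem of \cite{Ngu26}.
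\end{example}

The same construction tells us which classes contain a free-by-cyclic group at all.

\begin{theorem}\label{some}
A group with a block structure is quasiisometric to a free-by-cyclic group if and only if its virtual cohomological dimension is two.
\end{theorem}
\begin{proof}
We may assume the group is a standard group $G(b)$. Cohomological dimension is a quasiisometry invariant among groups with finite classifying spaces \cite{Ger93}, which proves necessity.

Suppose $G(b)$ has dimension two. By Lemma~\ref{reglue} it is quasiisometric to $G(0)$, which therefore has dimension two as well. In $G(0)$ we have $s_\eps=w_\eps$. Let $\pi_v\from G_v\to\Q$ kill $F_v$ and send $t_v$ to $1$. With $\theta_\eps$ and $\nu_\eps$ as in \eqref{theta}, and with products over all oriented edges of $\Gamma$, put
\[\nu:=\prod_\eta\nu_\eta,\qquad\Sigma_v:=\nu[\pi_v]+\sum_{\eps\text{ at }v}\Bigl(\prod_{\eta\neq\eps}\nu_\eta\Bigr)[\theta_\eps].\]
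Away from the origin, each $\lambda_\eps(\Sigma_v)$ consists of one copy of $\nu$ on each coordinate axis. So every edge is balanced. By Claims~\ref{c:glue} and~\ref{c:kernel}, a finite index subgroup of $G(0)$ maps onto $\Z$ with finitely presented kernel. By Bieri's theorem \cite{Bie76}, a finitely presented normal subgroup of infinite index in a finitely generated group of cohomological dimension two is free.
\end{proof}

\section{Groups quasiisometric to Gersten's group}

For distinct nonzero integers $m$ and $n$, let $G_{m,n}$ be the mapping torus of the automorphism $(a,b,c)\mapsto(a,ba^m,ca^n)$ of the free group of rank three. Equivalently,
\[G_{m,n}=\gen{a,t,b,c\mid [a,t]=1,\ b^{-1}tb=a^mt,\ c^{-1}tc=a^nt}.\]
Gersten's group is $G_{1,2}$. These groups are \emph{tubular}, that is, they split with $\Z^2$ vertex groups and $\Z$ edge groups.

Cashen \cite{Cas10} classified tubular groups up to quasiisometry. The method below, of matching planes while keeping an accumulated scaling error bounded, is his, and the rearrangement of attached planes goes back to Papasoglu and Whyte \cite{PW02}. The argument about orders of elements is of the kind used in \cite{Wis96,HWW}. What we add is a vertex group whose scaling factors are small enough to be absorbed geometrically, but are obstructed at the prime $2$ in finite quotients.

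\begin{theorem}\label{gersten}
Let $\alpha\leq\beta<\gamma$ be the numbers $|m|$, $|n|$, $|m-n|$ in increasing order. Let $k$ be a positive even integer with $(k+1)/k\leq\gamma/\beta$. Then $G_{m,n}$ is quasiisometric to
\[H:=\gen{G_{m,n},p,q,r,s\mid[p,q]=1,\ t=(pq)^k,\ r^{-1}tr=p^{k+1},\ s^{-1}ts=q^{k+1}},\]
and $H$ is not residually finite. For Gersten's group one can take $k=2$.
\end{theorem}
\begin{proof}
In a finite quotient of $H$, let $2^j$ be the largest power of $2$ dividing the order of $t$. Since $k+1$ is odd, it is also the largest power of $2$ dividing the order of $p$, and that of $q$. If $j>0$, then $2^j$ does not divide the order of $(pq)^k=t$, because $k$ is even. So $j=0$, and $g:=(pq)^{k/2}$ has odd order. Then $g$ is a power of $g^2=t$, and commutes with $a$. In $H$, however, $a\in\gen{a,t}-\gen{t}$ and $g\in\gen{p,q}-\gen{t}$, so $[a,g]\neq1$ by the normal form theorem. Thus $H$ is not residually finite.

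Write the vertex groups additively. Call $t$, $ma+t$, $na+t$ the \emph{old colors}, and $(k+1)p$, $(k+1)q$, $k(p+q)$ the \emph{new colors}. Each triple satisfies one linear relation. Call the absolute values of its coefficients the \emph{weights} of the colors. They are $\alpha,\beta,\gamma$ for the old triple, in some order, and $k,k,k+1$ for the new one.

Let $G_0$ be the tubular group with vertex group $\gen{a,t}$ and six stable letters, one conjugating $v$ to $v'$ for each unordered pair of old colors, including pairs with $v=v'$. We show that $G_{m,n}$ and $H$ are both quasiisometric to $G_0$.

Let $X$ be the universal cover of a graph of flat tori and annuli for $G_{m,n}$ or $H$, and let $X_0$ be the one for $G_0$. Each is a tree of planes joined by strips. A strip joins a line parallel to a color $v$ to a line parallel to a color $v'$. We parametrize it so that, for suitable points $x$ and $x'$, it has a unit \emph{rung} from $x+\sigma v$ to $x'+\sigma v'$ for each real $\sigma$. Root both trees at planes with old colors. Every other plane $Q$ is joined to its parent along an \emph{entry line}, whose color $v_Q$ we call the color of $Q$.

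Put $\kappa:=(k+1)/k$ and $C:=\kappa\gamma/\alpha$. Call a linear map from a plane of $X$ to a plane of $X_0$ \emph{tame} if it takes the three colors to multiples of the three old colors, with multipliers of absolute value in $[1/C,C]$. Tame maps are uniformly bi-Lipschitz.

\begin{claim}\label{c:tame}
For each color $v$ and each $\lambda$ with $|\lambda|\in[1/C,C]$ there are an old color $v^\lambda$ and a tame map taking $v$ to $\lambda v^\lambda$. If $v$ is old, then $v^\lambda=v$.
\end{claim}

A \emph{chain} is a sequence of non-root planes in which each is a child of the one before, attached along a line that is parallel to, and within $C_0$ of, the entry line of the one before.

\begin{claim}\label{c:chain}
For suitable $C_0$, every non-root plane of $X_0$ starts a chain with any prescribed sequence of further colors. For each $M$, every non-root plane of $X$ starts a chain, of length bounded in terms of $M$, that contains at least $M$ planes of each old color.
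\end{claim}

Given the claims, we match the planes $P$ of $X$ with the planes $P'$ of $X_0$, and define affine maps $f_P\from P\to P'$ with tame linear parts. Start by matching the roots by the identity. In each round we process the pairs matched in the previous round. The matched planes will always form subtrees containing the roots, and a plane waiting to be processed will have at most one matched child.

To process $(P,P')$, consider each of the three colors $v$ in $P$, and let $\lambda v'$ be its image under the linear part of $f_P$. Cut $P$ into half-open bands parallel to $v$. Choose their width, once and for all, so that each band $B$ has at least three strips attached parallel to $v$, and $f_P(B)$ has at least three attached parallel to $v'$. Both numbers are bounded by a uniform constant $M$. Let $S_0$ and $S_0'$ be the sets of unmatched planes to which these strips lead. They are not empty, since only the parent and one child can already be matched.

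Enlarge $S_0$ to $S$ by a chain of bounded length that starts at one of its members and contains at least $M$ planes of each old color. Match the members of $S_0'$ with distinct members of $S$ of the same colors. Then enlarge $S_0'$ to $S'$ by a chain from one of its members that has one further plane of color $v_Q^\lambda$ for each remaining $Q\in S$, and match these. We now have a bijection $Q\mapsto Q'$ from $S$ to $S'$ with $v_{Q'}=v_Q^\lambda$. Each of these planes has at most one matched child. Sets coming from different bands or different colors in $P$ are disjoint, since they lie below different children.

Fix $o\in B$. For $Q\in S$, follow a path from $o$ to the entry line of $Q$ that moves perpendicularly to the relevant color in each plane and crosses strips along rungs. Let $o_Q$ be its endpoint. The path has uniformly bounded length. It can be translated along the strips, so for a uniform constant $C_1$,
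\begin{equation}\label{parallel}
d(o_Q+\sigma v_Q,\ o+\sigma v)\leq C_1\quad\text{for all }\sigma.
\end{equation}
Define $o_{Q'}$ in the same way from $f_P(o)$. It satisfies the analogue of \eqref{parallel} in $X_0$. Let $f_Q$ take $o_Q$ to $o_{Q'}$, with linear part a tame map taking $v_Q$ to $\lambda v_{Q'}$.

All children of a processed plane are matched, so every plane is eventually matched. The maps $f_P$ therefore form a bijection $f$ between the unions of the planes.

Consider a rung of the strip joining $Q\in S$ to its parent $R$, which is $P$ or belongs to $S$. One end is a point $o_Q+\sigma v_Q$. The other is at bounded distance in $R$ from $o+\sigma v$ if $R=P$, and from $o_R+\sigma v_R$ otherwise. By the analogue of \eqref{parallel}, the images of both ends are uniformly close to $f_P(o)+\lambda\sigma v'$. Every strip arises in this way, and $f$ is uniformly Lipschitz on planes, so $f$ is coarsely Lipschitz. The same argument applies to $f^{-1}$, since the parent of a member of $S'$ is $P'$ or belongs to $S'$. So $f$ is a quasiisometry.

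\begin{claimproof}{\ref{c:tame}}
For an old color use $\lambda$ times the identity. For a new color $v=v_1$, write the two relations as $\sum d_iv_i=0$ and $\sum d_i'v_i'=0$, with the old colors $v_i'$ numbered in any way. There is a linear map with $v_1\mapsto\lambda v_1'$ and
\[v_j\mapsto\lambda\,\frac{d_j'/d_1'}{d_j/d_1}\,v_j'\qquad\text{for }j=2,3.\]
We may assume that the pair $(|d_2/d_1|,|d_3/d_1|)$ is $(1,\kappa)$ or $(1/\kappa,1/\kappa)$.

If $|\lambda|\leq1$, number the old colors to have weights $\alpha,\beta,\gamma$. Their pair of ratios is $(\beta/\alpha,\gamma/\alpha)$, which is at least $(1,\kappa)$ in each coordinate. So the multipliers have absolute values in $[|\lambda|,C|\lambda|]$. If $|\lambda|>1$, number them to have weights $\gamma,\alpha,\beta$. Their ratios $\alpha/\gamma$ and $\beta/\gamma$ are both at most $1/\kappa$. So the multipliers have absolute values in $[|\lambda|/C,|\lambda|]$. In both cases the map is tame.
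\end{claimproof}

\begin{claimproof}{\ref{c:chain}}
Suppose an edge of the graph of groups identifies $v_Q$ with $v'$. The corresponding strips are attached to $Q$ periodically along lines parallel to $v_Q$, and at most one of them leads to the parent. So $Q$ has a child of color $v'$ attached within a uniform distance of its entry line. In $G_0$ any two colors, equal or not, are identified by an edge. In $G_{m,n}$ and $H$ every color other than $t$ is identified with $t$ by an edge.
\end{claimproof}
\end{proof}

\section{Further remarks}
Condition \eqref{i:order} of Theorem~\ref{main} can be checked by Whitehead's algorithm, so purity is decidable for standard groups. It does not involve the integers $b_\eps$. Allowing free kernels of infinite rank would not change the theorem, because in the proof of \eqref{i:fiber}$\implies$\eqref{i:core} every kernel contains $\Z^2$.

We have not classified the pure classes among all free-by-cyclic groups of linear growth. In $G_{m,n}$ the centralizer of $t$ is $\gen{a,bab^{-1},cac^{-1}}\times\gen{t}$, and its plane pattern is basic, yet the class is not pure. The difference from a block structure is that each plane lies in three such centralizers. A criterion for these groups would have to combine the core with the scaling factors of \cite{Cas10}.

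Groups of higher polynomial growth involve further gluing along cyclic subgroups, and the quasiisometry of Lemma~\ref{reglue} need not preserve the cosets of those subgroups. Our arguments also say nothing about hyperbolic free-by-cyclic groups, for which the rigidity question is recorded as open in \cite{Ngu26}.

\begin{thebibliography}{99}
\bibitem{Ago13} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013).
\bibitem{AIM} American Institute of Mathematics, problem list of the workshop \emph{Rigidity properties of free-by-cyclic groups}, 2023.
\bibitem{Bie76} R.~Bieri, \emph{Normal subgroups in duality groups and in groups of cohomological dimension 2}, J. Pure Appl. Algebra \textbf{7} (1976).
\bibitem{BGGH} E.~Bongiovanni, P.~Ghosh, F.~G\"ultepe, and M.~Hagen, \emph{Characterizing hierarchically hyperbolic free by cyclic groups}, arXiv:2508.15738.
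\bibitem{Bro81} R.~Brooks, \emph{Some remarks on bounded cohomology}, Ann. of Math. Stud. \textbf{97} (1981).
\bibitem{Cas10} C.~H. Cashen, \emph{Quasi-isometries between tubular groups}, Groups Geom. Dyn. \textbf{4} (2010).
\bibitem{Cas25} C.~H. Cashen, \emph{RAAGedy right-angled Coxeter groups II: in the quasiisometry class of the tree RAAGs}, arXiv:2504.06911.
\bibitem{CM11} C.~H. Cashen and N.~Macura, \emph{Line patterns in free groups}, Geom. Topol. \textbf{15} (2011).
\bibitem{CK02} C.~B. Croke and B.~Kleiner, \emph{The geodesic flow of a nonpositively curved graph manifold}, Geom. Funct. Anal. \textbf{12} (2002).
\bibitem{Ger93} S.~M. Gersten, \emph{Quasi-isometry invariance of cohomological dimension}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993).
\bibitem{Ger94} S.~M. Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. \textbf{121} (1994).
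\bibitem{HRSS} M.~Hagen, J.~Russell, A.~Sisto, and D.~Spriano, \emph{Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms}, arXiv:2206.12244.
\bibitem{Hem87} J.~Hempel, \emph{Residual finiteness for 3-manifolds}, Ann. of Math. Stud. \textbf{111} (1987).
\bibitem{HWW} N.~Hoda, D.~T. Wise, and D.~J. Woodhouse, \emph{Residually finite tubular groups}, arXiv:1811.08098.
\bibitem{Hue79} J.~Huebschmann, \emph{Cohomology theory of aspherical groups and of small cancellation groups}, J. Pure Appl. Algebra \textbf{14} (1979).
\bibitem{KL97} M.~Kapovich and B.~Leeb, \emph{Quasi-isometries preserve the geometric decomposition of Haken manifolds}, Invent. Math. \textbf{128} (1997).
\bibitem{KL98} M.~Kapovich and B.~Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. \textbf{8} (1998).
\bibitem{LW97} J.~Luecke and Y.-Q. Wu, \emph{Relative Euler number and finite covers of graph manifolds}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.
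\bibitem{LS77} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{MN} A.~Margolis and H.~T. Nguyen, \emph{Quasi-isometric rigidity of extended admissible groups}, arXiv:2401.03635.
\bibitem{Min21} A.~Minasyan, \emph{Virtual retraction properties in groups}, Int. Math. Res. Not. (2021).
\bibitem{MZ16} A.~Minasyan and P.~Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. \textbf{91} (2016).
\bibitem{MP} Z.~Munro and H.~Petyt, \emph{Coarse obstructions to cocompact cubulation}, arXiv:2407.09275.
\bibitem{Neu97} W.~D. Neumann, \emph{Commensurability and virtual fibration for graph manifolds}, Topology \textbf{36} (1997).
\bibitem{Ngu26} H.~T. Nguyen, \emph{Free-by-cyclic groups are not quasi-isometrically rigid}, arXiv:2612.10791.
\bibitem{PW02} P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. \textbf{77} (2002).
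\bibitem{WY97} S.~Wang and F.~Yu, \emph{Graph manifolds with non-empty boundary are covered by surface bundles}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997).
\bibitem{Wil18} H.~Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018), arXiv:1701.02505.
\bibitem{Wis96} D.~T. Wise, \emph{A non-Hopfian automatic group}, J. Algebra \textbf{180} (1996).
\bibitem{Wis00} D.~T. Wise, \emph{Subgroup separability of graphs of free groups with cyclic edge groups}, Q. J. Math. \textbf{51} (2000).
\bibitem{Wis04} D.~T. Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. \textbf{14} (2004).
\end{thebibliography}
\end{document}
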